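\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{teo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\End}{\mathop{\rm End}\nolimits}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\sg}{\sigma}
\newcommand{\lm}{\lambda}
\newcommand{\Lm}{\Lambda}
\newcommand{\vp}{\varphi}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\bJ}{\mathbf J}
\newcommand{\E}{\mathsf E}

\begin{document}

\begin{center}
\Large Solvability of Jordan nil algebras of bounded index
in positive characteristic
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
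We consider the Jordan analogue of the Nagata--Higman theorem.
Jordan algebras with the identity $x^n=0$ over a field of characteristic
$p>n$ are proved to be solvable for all pairs $(n,p)$ with at most
finitely many exceptions. The bound on $p$ is sharp, and the derived
length is $O(6^n)$.
\end{abstract}

\section{Introduction}

We begin with the terminology. All fields have characteristic different
from $2$. An algebra $J$ is {\it nil of index $n$} if it satisfies the
identity $x^n=0$. Put $J^{(0)}=J$ and $J^{(i+1)}=(J^{(i)})^2$.
The algebra is {\it solvable} if $J^{(i)}=0$ for some $i$, and the least
such $i$ is its {\it derived length}.

By the Nagata--Higman theorem~\cite{H}, an associative nil algebra of
index $n$ over a field of characteristic $0$ or $p>n$ is nilpotent.
Jordan nil algebras of bounded index are locally nilpotent~\cite{Z1},
but they need not be nilpotent even in characteristic $0$.
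For Jordan algebras, as for alternative ones, the appropriate conclusion
is solvability (see~\cite{ZSSS} for the background).
This leads to the following classical question.

\begin{problem}\label{pr}
Is every Jordan nil algebra of index $n$ over a field of characteristic
$0$ or $p>n$ solvable?
\end{problem}

The restriction on $p$ cannot be weakened. In characteristic $p$ the
augmentation ideal of $F[t_1,t_2,\ldots]/(t_1^2,t_2^2,\ldots)$ satisfies
$x^p=0$ and is not solvable.

Zelmanov and Skosyrskii~\cite{ZS} gave a positive answer for
{\it special} Jordan algebras in characteristic $0$ or $p>2n$.
Zelmanov~\cite{Z2} then settled the case of characteristic $0$ for
arbitrary Jordan algebras. His theorem implies solvability when $p$ is
sufficiently large in terms of $n$. To our knowledge, no linear bound on
$p$ was known for arbitrary Jordan algebras, and the range $n<p\le 2n$
was open in general even for special ones.

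Our main result is Theorem~\ref{t:3} of Section~\ref{s:6}. It provides
absolute constants $p_0$ and $C$ such that, in characteristic $0$ or
$p>\max(n,p_0)$, every Jordan nil algebra of index $n$ is solvable of
derived length at most $C\cdot 6^n$. Thus Problem~\ref{pr} has a positive
answer for every $n\ge p_0$. We do not compute $p_0$, and the finitely
many pairs with $n<p\le p_0$ are not covered by our proof.

Following Higman~\cite{H}, we use induction on $n$, the ideal generated
by the $(n-1)$th powers, and the tensor $\sum_i u^i\otimes u^{n-1-i}$.
We keep only one property of this tensor, in which $n$ occurs as a scalar
and not as a degree. From it we derive identities of bounded degree,
dividing only by numbers $n-j$ with $j$ bounded and by absolute
constants. Section~\ref{s:3} turns calculations with idempotents into
identities. Section~\ref{s:4} gives a first identity; the reversals used
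there are Kotzig's transformations of Euler tours~\cite{K}.
Section~\ref{s:5} strengthens this identity step by step, using Gaussian
integration by parts in the manner of the loop equations for random
matrices. In the end Zelmanov's theorem is needed for a single value of
the index.

\section{Preliminaries}\label{s:2}

The Jordan product is written $x\cdot y$, and juxtaposition is reserved
for associative products. Put
$$
x\circ y=2x\cdot y,\qquad
\{x,y,z\}=(x\cdot y)\cdot z+(z\cdot y)\cdot x-(x\cdot z)\cdot y,\qquad
U_xy=\{x,y,x\}.
$$
In a special algebra these are $xy+yx$, $\frac12(xyz+zyx)$ and $xyx$.
Products $u_1\circ u_2\circ\cdots\circ u_m$ are bracketed from the left.
We write $R_x$ for multiplication by $x$ and $J^\#=F1\oplus J$ for the
unital hull of an $F$-algebra $J$. Let $\ep:J^\#\to F$ be the unital
homomorphism with kernel $J$.

We need the following known results. The first three can be found
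in~\cite{J}.
\begin{enumerate}
\item\label{p:1}
A Jordan algebra generated by two elements and $1$ is special
(Shirshov--Cohn). An identity in three variables and $1$, linear in one
of the variables, holds in all Jordan algebras if it holds in special
ones (Macdonald). In particular, $U_{U_xy}=U_xU_yU_x$ and
\begin{equation}\label{eq:1}
2\{z\cdot a,w,a\}=z\cdot U_aw+U_a(z\cdot w).
\end{equation}
\item\label{p:2}
Orthogonal idempotents $e_i$ with sum $1$ give a Peirce decomposition
into subspaces $B_{ij}=B_{ji}$. For distinct $i,j,k$ we have
$B_{ii}^2\subset B_{ii}$, $B_{ii}\cdot B_{ij}\subset B_{ij}$,
$B_{ij}^2\subset B_{ii}+B_{jj}$ and $B_{ij}\cdot B_{jk}\subset B_{ik}$.
Two Peirce spaces with no common index have zero product.
\item\label{p:3}
Let $e$ be an idempotent of a unital Jordan algebra, and let $A_0$ and
$A_{1/2}$ be the eigenspaces of $R_e$ for the eigenvalues $0$ and
$\frac12$. Sending $u\in A_0$ to the operator $m\mapsto m\circ u$ gives
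a unital homomorphism of Jordan algebras $A_0\to\End(A_{1/2})^+$.
\item\label{p:4}
A Jordan nil algebra of bounded index over a field of characteristic $0$
is solvable (Zelmanov~\cite{Z2}).
\end{enumerate}
We also record two linearizations of the Jordan identity:
\begin{equation}\label{eq:2}
\begin{aligned}
R_{x^2}(u\cdot v)&=R_{x^2}u\cdot v+2R_x(u\cdot R_xv)-2R_xu\cdot R_xv,\\
R_x^2(u\cdot v)&=R_{x^2}(u\cdot v)+2R_xu\cdot R_xv
-R_x^2u\cdot v-u\cdot R_x^2v.
\end{aligned}
\end{equation}

In characteristic $0$ or $p>n$ the identity $x^n=0$ is equivalent to its
full linearization, so it survives extension of scalars. We therefore
assume that the ground field is algebraically closed.

Let $J$ be a Jordan nil algebra of index $n\ge2$. Denote by $I(J)$ the
linear span of the elements $u^{n-1}$, $u\in J$. For a symmetric tensor
$D=\sum u_i\otimes v_i$ in $J^\#\otimes J^\#$, put
$U(D)w=\sum\{u_i,w,v_i\}$. We call $D$ {\it admissible for $\pi\in J$} if
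$$
D=1\otimes\pi+\pi\otimes1+D_0,\quad D_0\in J\otimes J,\qquad
U(D)w=n\,\ep(w)\,\pi\quad\mbox{for all }w\in J^\#.
$$

\begin{lemma}\label{l:1}
The space $I(J)$ is an ideal of $J$, and every $\pi\in I(J)$ has an
admissible tensor. If $D$ is admissible for $\pi$ and $z\in J$, then
$(R_z\otimes1+1\otimes R_z)D$ is admissible for $z\cdot\pi$.
\end{lemma}
\pf
For $u\in J$ put $D_u=\sum_{i=0}^{n-1}u^i\otimes u^{n-1-i}$. If $w\in J$,
then $U(D_u)w$ is the part of $(u+w)^n$ linear in $w$, so it is zero.
Also $U(D_u)1=nu^{n-1}$. Hence $D_u$ is admissible for $u^{n-1}$, and
linear combinations give admissible tensors for all elements of $I(J)$.

By property~\ref{p:1}, the part of $(u+u\circ w)^{n-1}$ linear in $w$
equals $2U(D_u)w-u^{n-1}\circ w$. For $w\in J$ this part belongs to
$I(J)$ and equals $-u^{n-1}\circ w$. Thus $I(J)$ is an ideal.

Finally, let $D'=(R_z\otimes1+1\otimes R_z)D$. This tensor has the
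required form, and $U(D')=R_zU(D)+U(D)R_z=R_zU(D)$ by~(\ref{eq:1}).
\qed

To handle all large $n$ at once we use ultraproducts. Suppose that for
each $N\ge3$ we are given an integer $n_N>N$, an algebraically closed
field $F_N$ of characteristic $0$ or greater than $n_N$, and a Jordan
$F_N$-algebra $J_N$ that is nil of index $n_N$. Fix a nonprincipal
ultrafilter on the set of indices; the words ``almost all'' refer to it.
The ultraproduct $K$ of the fields $F_N$ is algebraically closed of
characteristic $0$. Let $\nu\in K$ be the class of the sequence $(n_N)$.
Our assumption on the characteristics gives
\begin{equation}\label{eq:3}
\nu\ne0,1,2,\ldots
\end{equation}
We call the ultraproduct $\bJ$ of the algebras $J_N$ a
{\it limit algebra}. The ultraproduct of the algebras $I(J_N)$ is denoted
by $\bJ'$. It is again a limit algebra, with the same $K$ and $\nu$.

A Jordan polynomial over $K$ is represented by a sequence of polynomials
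over the fields $F_N$ with the same monomials. By \L o\'s's theorem it is
an identity of $\bJ$ if and only if its representatives are identities of
almost all $J_N$. An equality in a free Jordan $K$-algebra follows from
finitely many instances of the defining identities, so it also holds over
almost all $F_N$.

Let $E_{ij}$ denote the matrix units. For $r\ge1$ we consider the
following condition on a Jordan $K$-algebra.

\medskip\noindent{\bf Condition $C_r$.}
{\it The algebra has an identity $\vp(x,y_1,\ldots,y_{r-1})$, linear in
each $y_i$, such that
$$
\vp(\diag(\lm_1,\ldots,\lm_r),E_{12},E_{23},\ldots,E_{r-1,r})\ne0
$$
in $M_r(K)^+$ for some $\lm_1,\ldots,\lm_r\in K$.}

\medskip
Since $K$ is infinite, Condition $C_1$ means that the algebra is nil of
bounded index.

\section{Substitution operators}\label{s:3}

Let $\cF$ be the free Jordan $K$-algebra without $1$ on
$x,z_1,\ldots,z_q$. Fix a sequence $\al=(\al_1,\ldots,\al_q)$ of positive
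integers. Let $\cF_\al$ be the space of elements that have degree $\al_i$
in $z_i$ for each $i$; the degree in $x$ is arbitrary.

For $j\ge1$ put $\delta_{0j}=R_{x^j}$. For $1\le i\le q$ let
$\delta_{ij}$ be the derivation of $\cF$ that sends $z_i$ to
$x^j\cdot z_i$ and kills the other generators. All these operators
commute. Thus $\cF_\al$ is a module over the polynomial ring
$\cR=K[\delta_{ij}]$.

A {\it type} is a sequence $\sg=(\sg_0,\ldots,\sg_q)$ of multisets of
elements of $K$ with $|\sg_0|=2$ and $|\sg_i|=2\al_i$ for $i\ge1$.
We also write $\sg_{z_i}$ for $\sg_i$. For $P\in\cR$, let $P(\sg)$ be the
value of $P$ at
$$
\delta_{ij}=\frac12\sum_{\lm\in\sg_i}\lm^j .
$$
The maximal ideals $\mm_\sg=\{P:P(\sg)=0\}$ are distinct for distinct
types, because a multiset of given size is determined by its power sums.

Let $B$ be a finite dimensional quotient of $\cF$. The subalgebra $K[x]$
of $B^\#$ contains orthogonal idempotents $e_\lm$, $\lm\in K$, with
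sum~$1$, such that each $(x-\lm)\cdot e_\lm$ is nilpotent. Only finitely
many of them are nonzero, and $e_\lm\in xK[x]$ for $\lm\ne0$.
Let $B_{\lm\mu}$ be the corresponding Peirce spaces of $B^\#$.

For $f\in\cF_\al$ we define $f_\sg\in B$ as follows. Write each $z_i$ as
the sum of its Peirce components and expand $f$. Keep the terms in which,
for each $i$, the $2\al_i$ indices of the components of $z_i$ form the
multiset $\sg_i$. Then take the Peirce component of their sum with
indices $\sg_0$. The image of $f$ in $B$ is $\sum_\sg f_\sg$.

\begin{lemma}\label{l:2}
Let $T$ be an ideal of $\cF$ that is homogeneous in each $z_i$ and
invariant under $\cR$. Let $f\in\cF_\al$ and let $\sg$ be a type.
If $f_\sg=0$ in every finite dimensional quotient of $\cF/T$, then
$Pf\in T$ for some $P\in\cR$ with $P(\sg)\ne0$.
\end{lemma}
\pf
Let $\Lm$ be the algebra of symmetric polynomials in $s,t$.
By property~\ref{p:1} it acts on any Jordan algebra containing $x$,
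with $\frac12(h(s)+h(t))$ acting as $R_{h(x)}$. It is generated by the
two elements acting as $R_x$ and $R_{x^2}$.

For $\beta\ge1$, let $\cL_\beta$ be the space of Jordan polynomials in
$x,w_1,\ldots,w_\beta$ that are linear in each $w_l$. It is a module over
$\Lm^{\otimes\beta}$, where $\theta$ in the $l$th factor acts by the
substitution $w_l\mapsto\theta w_l$. This module is finitely generated.
Indeed, $\cL_1=\Lm w_1$. For $\beta>1$ every monomial has the form
$\theta(u\cdot v)$, where $\theta\in\Lm$ and each of $u,v$ involves some
of the $w_l$. By~(\ref{eq:2}) it lies in the span of
$\Lm u\cdot\Lm v$ and $R_x(\Lm u\cdot\Lm v)$, so induction on $\beta$
applies.

Take $\beta=\al_1+\cdots+\al_q$ and divide the $w_l$ into blocks of sizes
$\al_i$. Replacing the variables of the $i$th block by $z_i$ gives a
surjection $\cL_\beta\to\cF_\al$. Let $\Sigma\subset\Lm^{\otimes\beta}$
consist of the polynomials symmetric in the $2\al_i$ variables of each
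block. The algebra $\Sigma$ is finitely generated, and
$\Lm^{\otimes\beta}$ is a finite module over it. Moreover, $\Sigma$ is
generated by the halved power sums of the blocks, which induce the
operators $\delta_{ij}$, $i\ge1$, on $\cF_\al$. Hence
$\cM=\cF_\al/(T\cap\cF_\al)$ is a finite $\Sigma$-module, and the image
of $\cR$ in $\End_\Sigma\cM$ is Noetherian. By Krull's intersection
theorem it suffices to prove that the image of $f$ lies in
$\mm_\sg^m\cM$ for every $m$.

Fix $m$. We construct a finite dimensional quotient of $\cF/T$ whose
component of degree $\al$ is $\cM/\mm_\sg^m\cM$. Let $\mathfrak n$ be the
maximal ideal of $\Sigma$ defined by $\sg$. Since
$\mathfrak n^m\Lm^{\otimes\beta}$ has finite codimension, there is an
ideal $\mathfrak a$ of finite codimension in $\Lm$ whose copy in each
tensor factor lies in $\mathfrak n^m\Lm^{\otimes\beta}$. Let $Q$ be the
sum of the following subspaces of $\cF$: the ideal $T$; the ideal
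generated by all $\mathfrak az_i$; the components $\cF_{\al'}$ with
$\al'_i>\al_i$ for some $i$; and $\mm_\sg^m\cF_\al$. Then $Q$ is an ideal,
homogeneous in each $z_i$. By the choice of $\mathfrak a$,
$$
Q\cap\cF_\al=(T\cap\cF_\al)+\mm_\sg^m\cF_\al .
$$
The ideal $B'$ of $\cF/Q$ generated by $z_1,\ldots,z_q$ is finite
dimensional, because the modules $\cL_1,\ldots,\cL_\beta$ are finitely
generated and $\mathfrak az_i\subset Q$. Choose a nonzero $h\in xK[x]$
such that $R_h$ and $R_{xh}$ vanish on $B'$. The relation
$R_{x^2g}=2R_xR_{xg}-U_xR_g$ for $g\in K[x]$ shows that $hK[x]$
annihilates $B'$. So its image is an ideal of $\cF/Q$, and the quotient
$B$ by this ideal is the required algebra.

On $B_{\lm\mu}$ the operators $R_{x^j}-\frac12(\lm^j+\mu^j)$ commute, and
they are nilpotent, being multiplications by nilpotent elements. Hence
there is $L\ge m$ such that $g_\tau=0$ for all types $\tau$ and all
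$g\in\mm_\tau^L\cF_\al$. Only finitely many types can contribute in $B$.
By the Chinese remainder theorem, choose $P_1\in\cR$ congruent to $1$
modulo $\mm_\sg^L$ and to $0$ modulo $\mm_\tau^L$ for each of these types
$\tau\ne\sg$. The image of $P_1f$ in $B$ is $(P_1f)_\sg=f_\sg=0$.
Since $P_1f\equiv f$ modulo $\mm_\sg^m\cF_\al$, the image of $f$ in
$\cM/\mm_\sg^m\cM$ is zero.
\qed

\section{The first identity}\label{s:4}

In this section the generators of $\cF$ are $x,y,a,b,c,d$. Let $X$ be the
ideal generated by $x$. Let $T$ be the ideal generated by the elements
$U_uw$ with $u\in\{a,b,c,d\}$ and $w\in X$. It is homogeneous, and it is
$\cR$-invariant by~(\ref{eq:1}). Put
$$
f=y\circ U_a\{b,c,d\}\circ b\circ c\circ d
$$
and consider the type
$$
\begin{array}{lll}
\sg_0=\{1,6\},&\sg_y=\{1,2\},&\sg_a=\{2,3,0,0\},\\[2pt]
\sg_b=\{3,4,0,0\},&\sg_c=\{4,5,0,0\},&\sg_d=\{5,6,0,0\}.
\end{array}
$$

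\begin{lemma}\label{l:3}
We have $f_\sg=0$ in every finite dimensional quotient $B$ of $\cF/T$.
\end{lemma}
\pf
We keep the letter $X$ for its image in $B$. Thus $e_\lm\in X$ for
$\lm\ne0$. Apply property~\ref{p:3} to the idempotent $e_1$ of $B^\#$.
The element $f_\sg$ does not change if we replace $y$ by its component in
$B_{12}$ and each $u\in\{a,b,c,d\}$ by $U_{1-e_1}u\in A_0$.
The relations $U_uX=0$ persist, by the formula $U_{U_vu}=U_vU_uU_v$.
From now on elements of $A_0$ stand for the corresponding operators on
$A_{1/2}$, written on the right.

A {\it labelled word} is an operator
$W=e_{j_0}u_1e_{j_1}\cdots u_me_{j_m}$ with $u_i\in\{a,b,c,d\}$ and
labels $j_i\ne1$. Let $W^*$ be the same expression read backwards.
Suppose that $m\ge1$, that $W$ has a nonzero label, and that no nonzero
label is repeated. We claim that
\begin{equation}\label{eq:4}
uWu=-uW^*u\qquad\mbox{for }u\in\{a,b,c,d\}.
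\end{equation}
It suffices to show that $W+W^*$ is the operator of an element of
$X\cap A_0$. Suppose first that $j_0\ne0$, and let $v_i$ be the component
of $u_i$ in $B_{j_{i-1}j_i}$. The label $j_0$ occurs only once, so
$W+W^*=v_1\circ\cdots\circ v_m$. Also $v_1=e_{j_0}\circ v_1\in X$.
The case $j_m\ne0$ is symmetric. If $j_0=j_m=0$, cut the word at a
nonzero label, which is kept in both parts: $W=W'W''$. Then
$$
W+W^*=U_{e_0}\big((W'+W'^*)\circ(W''+W''^*)\big),
$$
and the previous cases apply. This proves~(\ref{eq:4}).

Now take a word $uW_1vW_2uW_3v$ with no repeated nonzero label, in which
at least two of $W_1,W_2,W_3$ have a nonzero label. Applying~(\ref{eq:4})
to $u$, then to $v$, then to $u$ again, we get
\begin{equation}\label{eq:5}
\begin{aligned}
uW_1vW_2uW_3v&=-uW_2^*vW_1^*uW_3v\\
&=uW_2^*vW_3^*uW_1v=-uW_3vW_2uW_1v.
\end{aligned}
\end{equation}

The element $2f_\sg$ is the result of applying to $y$ a sum of labelled
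versions of the words $abcdabcd$ and $adcbabcd$. The labels
$j_0,\ldots,j_8$ satisfy $j_0=2$ and $j_8=6$, and the four labels adjacent
to the two copies of each letter $u$ form $\sg_u$. Each of the labels
$2,\ldots,6$ therefore occurs exactly once.

For $adcbabcd$ we have $j_1=0$ and $\{j_4,j_5\}=\{0,3\}$.
Formula~(\ref{eq:4}), applied to $b\,e_{j_4}ae_{j_5}\,b$, shows that
these words cancel in pairs.

For $abcdabcd$ the conditions are
$$
j_4=0,\qquad\{j_1,j_5\}=\{0,3\},\qquad\{j_2,j_6\}=\{0,4\},\qquad
\{j_3,j_7\}=\{0,5\}.
$$
Denote these eight words by $[j_1,j_2,j_3]$. Formula~(\ref{eq:5}) with
$(u,v)=(a,b)$ gives
$$
[3,j_2,j_3]+[0,j_2,j_3]=0\qquad\mbox{if }(j_2,j_3)\ne(0,0).
$$
If $j_2=0$, then $j_6=4$, and~(\ref{eq:5}) with $(u,v)=(c,d)$ gives
$[j_1,0,0]=-[j_1,0,5]$. Hence $[3,0,0]+[0,0,0]=0$ as well, and the eight
words have sum zero.
\qed

\begin{teo}\label{t:1}
For every limit algebra $\bJ$, the algebra $\bJ'$ satisfies
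Condition~$C_6$.
\end{teo}
\pf
By Lemmas~\ref{l:2} and~\ref{l:3} there is $P\in\cR$ with $P(\sg)\ne0$
and $Pf\in T$. Thus $Pf$ is a linear combination of elements
$\Theta U_uw$, where $u\in\{a,b,c,d\}$, $w$ is a monomial containing $x$,
and $\Theta$ is a product of multiplications by monomials. Since $f$ is
quadratic in $u$, neither $\Theta$ nor $w$ involves $u$. This expression
for $Pf$ is valid over almost all $F_N$. Fix such an $N$ and write
$J=J_N$, $n=n_N$.

Take $x,y,\pi_a,\pi_b,\pi_c,\pi_d\in I(J)$ and choose a tensor $D_u$
admissible for each $\pi_u$. A polynomial quadratic in $u$ is a linear
function of $u\otimes u$. Hence elements of $\cF_\al$, where
$\al=(1,2,2,2,2)$, can be evaluated in $J^\#$ with $D_u$ in place of
$u\otimes u$. Each $\Theta U_uw$ has value $0$, because $w$ takes its
values in $J$. So $Pf$ has value $0$.

Put $\psi=y\circ a\circ b\circ c\circ d$. We have
$$
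U(D_a)\{b,c,d\}=n\,\ep(b)\ep(c)\ep(d)\,\pi_a,\qquad
(\ep\otimes1)D_u=\pi_u.
$$
Therefore $f$ has value $n\,\psi(y,\pi_a,\pi_b,\pi_c,\pi_d)$. Applying the
derivation $u\mapsto x^j\cdot u$ to a polynomial amounts to replacing
$D_u$ by $(R_{x^j}\otimes1+1\otimes R_{x^j})D_u$. By Lemma~\ref{l:1} this
tensor is admissible for $x^j\cdot\pi_u$. It follows that $Pf$ has value
$n\,(P\psi)(x,y,\pi_a,\pi_b,\pi_c,\pi_d)$.

Since $n\ne0$ in $F_N$, we conclude that $P\psi$ is an identity of $\bJ'$.
The zeros in $\sg$ do not contribute to the power sums. Hence
$$
(P\psi)(\diag(1,\ldots,6),E_{12},E_{23},E_{34},E_{45},E_{56})
=P(\sg)E_{16}\ne0,
$$
as required.
\qed

\section{Gaussian elements}\label{s:5}

Our next aim is to pass from Condition $C_{r+1}$ to Condition $C_r$.
In Lemmas~\ref{l:4} and~\ref{l:5} we fix $r\ge1$ and a Jordan $K$-algebra
$A$ satisfying $C_{r+1}$. For $r=1$ the expression
$y_1\circ\cdots\circ y_{r-1}\circ u$ means $u$.

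\begin{lemma}\label{l:4}
There is $l\ge1$ with the following property. Let $B$ satisfy the
identities of $A$, and let $e_1,\ldots,e_r\in B$ and $e_0\in B^\#$ be
orthogonal idempotents. If $y_i\in B_{i,i+1}$ for $1\le i<r$,
$\xi\in B_{r0}$ and $Z\in B\cap B_{00}$, then
$$
y_1\circ\cdots\circ y_{r-1}\circ(\xi\circ Z^l)=0.
$$
\end{lemma}
\pf
Let $\vp$ be the identity given by $C_{r+1}$. For suitable
$\lm_1,\ldots,\lm_r\in K$ we have
$$
\vp(\diag(\lm_1,\ldots,\lm_r,t),E_{12},\ldots,E_{r,r+1})=h(t)E_{1,r+1},
$$
where $h(t)=\sum h_mt^m$ is a nonzero polynomial. Put $y_r=\xi$,
$Z^0=e_0$ and $y_{ij}=y_i\circ\cdots\circ y_{j-1}$ for
$1\le i<j\le r+1$. By properties~\ref{p:2} and~\ref{p:3},
$$
\begin{gathered}
y_{ij}\circ y_{jk}=y_{ik},\qquad
y_{ij}\circ(y_{j,r+1}\circ Z^m)=y_{i,r+1}\circ Z^m,\\
(y_{i,r+1}\circ Z^m)\circ Z^{m'}=y_{i,r+1}\circ Z^{m+m'},
\end{gathered}
$$
and elements with no common Peirce index have zero product. So, in
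products where no $y_i$ is repeated, the elements $e_i$, $Z^m$, $y_{ij}$,
$y_{i,r+1}\circ Z^m$ multiply like the matrices $E_{ii}$,
$t^mE_{r+1,r+1}$, $E_{ij}$, $t^mE_{i,r+1}$. Hence
$$
0=\vp(\lm_1e_1+\cdots+\lm_re_r+Z,\,y_1,\ldots,y_r)
=\sum_m h_m\,y_{1,r+1}\circ Z^m .
$$
Rescaling $Z$ shows that every term of the last sum is zero.
We can take $l=\deg h+1$.
\qed

Put $k=2l+1$. Let the generators of $\cF$ now be
$x,y_1,\ldots,y_{r-1},b$, and let
$$
f=y_1\circ\cdots\circ y_{r-1}\circ b^{2k}.
$$
Define the type $\sg$ by $\sg_0=\{1,r\}$ and $\sg_{y_i}=\{i,i+1\}$, with
$\sg_b$ consisting of $2k$ copies of $r$ and $2k$ zeros.

\begin{lemma}\label{l:5}
We have $f_\sg=0$ in every finite dimensional quotient $B$ of $\cF$ that
satisfies the identities of $A$.
\end{lemma}
\pf
We may replace each $y_i$ by its component in $B_{i,i+1}$. We may also
replace $b$ by $v+\xi+z$, where $v,\xi,z$ are its components in
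$B_{rr},B_{r0},B_{00}$. The algebra with unit $e_r+e_0$ generated by $e_r$
and $b$ is special, and we calculate in an associative envelope of it.
Then $f_\sg=y_1\circ\cdots\circ y_{r-1}\circ S$, where
$$
S=\sum e_r\,b\,e_{j_1}\,b\cdots e_{j_{2k-1}}\,b\,e_r .
$$
The sum is over all sequences of labels $j_i\in\{0,r\}$ with exactly $k$
zeros. For $t\in K$ put
$$
\xi_t=\sum_{j=0}^{2k}t^{j+1}v^j\circ\xi,\qquad
Z_t=tz+\sum_{j=0}^{2k}t^{j+2}U_\xi v^j,\qquad
\eta_t=\xi_t\circ Z_t^{\,l},
$$
where $v^0=e_r$. We have $\xi_t,\eta_t\in B_{r0}$ and
$Z_t\in B\cap B_{00}$. Cut each word of $S$ at its zero labels. Between
two consecutive zeros stands either $z$ or some $\xi v^j\xi$. Hence $S$
is the coefficient of $t^{2k}$ in
$$
e_r\,\xi_t\,Z_t^{\,k-1}\,\xi_t\,e_r=U_{e_r}\eta_t^2 .
$$
If $r=1$, then $\eta_t=0$ by Lemma~\ref{l:4}, and so $S=0$.
If $r\ge2$, put $w=y_1\circ\cdots\circ y_{r-1}\in B_{1r}$. Then
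$w\circ\eta_t=0$ by Lemma~\ref{l:4}, and properties~\ref{p:2}
and~\ref{p:3} give
$$
w\circ U_{e_r}\eta_t^2=w\circ\eta_t^2=(w\circ\eta_t)\circ\eta_t=0
$$
for all $t$. Therefore $w\circ S=0$.
\qed

We now return to a Jordan nil algebra $J$ of index $n$ over an
algebraically closed field $F$. Let $x\in I(J)$. Choose a tensor
admissible for $x$ and write its part $D_0$ as $\sum_i a_i\otimes a_i$
with $a_i\in J$. Then
\begin{equation}\label{eq:6}
\sum_iU_{a_i}w=n\,\ep(w)\,x-2x\cdot w\qquad\mbox{for }w\in J^\#.
\end{equation}
Take commuting indeterminates $t_i$. We call $b=\sum t_ia_i\in J[t]$ a
{\it Gaussian element} for $x$. Define a linear map $\E:J^\#[t]\to J^\#$
as follows. It replaces a monomial $\prod t_i^{m_i}$ by
$\prod(m_i-1)!!$ if all $m_i$ are even, and by $0$ otherwise; here
$(-1)!!=1$. In every characteristic we have
\begin{equation}\label{eq:7}
\E(t_iH)=\E(\partial H/\partial t_i).
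\end{equation}

Define polynomials $\gamma_{kj}(\nu)$ with integer coefficients by
$\gamma_{00}=1$ and
$$
\gamma_{kj}=(\nu-j+1)\gamma_{k-1,j-1}-2(2k-1-j)\gamma_{k-1,j},
$$
where $\gamma_{kj}=0$ unless $0\le j\le k$. In particular,
\begin{equation}\label{eq:8}
\gamma_{kk}(\nu)=\nu(\nu-1)\cdots(\nu-k+1).
\end{equation}
Let $\delta_m$ be the derivation $x\mapsto0$, $b\mapsto x^m\cdot b$ of
the free Jordan algebra on $x,b$. In the next lemma these derivations are
applied before the Gaussian element is substituted for $b$.

\begin{lemma}\label{l:6}
For every $k\ge1$ and every polynomial $P$ over $F$,
$$
\E\big(P(\delta_1,\delta_2,\ldots)\,b^{2k}\big)=
x^k\sum_{j=0}^k\gamma_{kj}(n)\,P\big((2k-j)x,\,(2k-j)x^2,\ldots\big).
$$
\end{lemma}
\pf
Let $g\in F[s]$, and write $g$ also for $g(x)$. The elements
$G_m=g(bg)^m$ are Jordan polynomials in $1,x,b$, since $G_0=g$ and
$G_m=\{g,b,G_{m-1}\}$. Consider the formal series $G=\sum_m\tau^mG_m$.
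For $h\in F[s]$, let $\partial_h$ be the derivative with respect to $g$
in the direction $h$. Property~\ref{p:1} gives
$$
\begin{gathered}
G=g+\tau\{g,b,G\},\qquad \partial G/\partial t_i=\tau U_Ga_i,\qquad
G^2=\partial_{g^2}G,\qquad U_Gx=\partial_{sg^2}G,\\
\{g,a,U_Ga\}=\{g,U_aG,G\},\qquad \{g,x,G\}=(xg)\cdot G,\\
2\{g,x\cdot G,G\}=(xg)\cdot G^2+g\cdot U_Gx .
\end{gathered}
$$
Using~(\ref{eq:7}), then~(\ref{eq:6}) and $\ep(G)=g(0)$, we obtain
$$
\begin{aligned}
\E G&=g+\tau^2\,\E\sum_i\{g,U_{a_i}G,G\}\\
&=g+\tau^2\,\E\big(n\,g(0)\,(xg)\cdot G-(xg)\cdot G^2-g\cdot U_Gx\big).
\end{aligned}
$$
So the elements $\Gamma_k=\E G_{2k}$ satisfy $\Gamma_0=g$ and
$$
\Gamma_k=n\,g(0)\,(xg)\cdot\Gamma_{k-1}
-(xg)\cdot\partial_{g^2}\Gamma_{k-1}
-g\cdot\partial_{sg^2}\Gamma_{k-1}.
$$
The operation on the right sends $x^{k-1}g(0)^jg^m$ to
$$
x^k\big((n-j)\,g(0)^{j+1}g^{m+1}-2m\,g(0)^jg^{m+2}\big).
$$
By induction,
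\begin{equation}\label{eq:9}
\E G_{2k}=x^k\sum_{j=0}^k\gamma_{kj}(n)\,g(0)^j\,g(x)^{2k+1-j}.
\end{equation}

For $\Phi\in F[s_0,\ldots,s_{2k}]$, let $[\Phi]$ be obtained by replacing
each monomial $\prod s_i^{m_i}$ by $x^{m_0}bx^{m_1}\cdots bx^{m_{2k}}$.
Then $G_{2k}=[\prod_ig(s_i)]$. Over an infinite field the products
$\prod_ig(s_i)$ span the symmetric polynomials. So for symmetric $\Phi$
the element $[\Phi]$ is a Jordan polynomial, and~(\ref{eq:9}) gives
$$
\E[\Phi]=x^k\sum_{j=0}^k\gamma_{kj}(n)\,
\Phi(\underbrace{x,\ldots,x}_{2k+1-j},\underbrace{0,\ldots,0}_j).
$$
Finally, $b^{2k}=[1]$ and
$\delta_m[\Phi]=[(s_0^m+\cdots+s_{2k}^m)\Phi]-R_{x^m}[\Phi]$.
The operators $R_{x^m}$ commute with the derivations and with $\E$.
Hence each application of $\delta_m$ multiplies the $j$th summand by
$(2k+1-j)x^m-x^m$, which proves the lemma.
\qed

\begin{teo}\label{t:2}
Let $r\ge1$. If a limit algebra $\bJ$ satisfies Condition~$C_{r+1}$,
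then $\bJ'$ satisfies Condition~$C_r$.
\end{teo}
\pf
Take $A=\bJ$, and let $k$, $f$ and $\sg$ be as in Lemma~\ref{l:5}.
The ideal of identities of $\bJ$ is homogeneous and invariant under
derivations. By Lemmas~\ref{l:2} and~\ref{l:5} there is $P\in\cR$ with
$P(\sg)\ne0$ such that $Pf$ is an identity of $\bJ$.

For $\mu\in\{1,r\}$ and $0\le j\le k$, let $\sg(\mu,j)$ be the type
obtained from $\sg$ by replacing $\sg_b$ with $4k-2j$ copies of $\mu$ and
$2j$ zeros. Thus $\sg=\sg(r,k)$. Multiplying $P$ by a suitable element of
$\cR$, we may assume that $P$ vanishes at all these types except $\sg$.

The polynomial $Pf$ is a linear combination of expressions
$$
\theta_0\big(\theta_1y_1\circ\cdots\circ\theta_{r-1}y_{r-1}\circ
P'(\delta_1,\delta_2,\ldots)b^{2k}\big),
$$
where each $\theta_i$ is a product of operators $R_{x^m}$ and $P'$ is a
monomial. Let $\vp(x,y_1,\ldots,y_{r-1})$ be obtained by replacing each
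$P'(\delta_1,\delta_2,\ldots)b^{2k}$ by
$$
x^k\sum_{j=0}^k\gamma_{kj}(\nu)\,P'\big((2k-j)x,(2k-j)x^2,\ldots\big).
$$

For almost all $N$ the identity $Pf=0$ holds in $J_N$, and hence in
$J_N[t]$. Take $x,y_1,\ldots,y_{r-1}\in I(J_N)$, substitute for $b$ a
Gaussian element for $x$, and apply $\E$. By Lemma~\ref{l:6} the result
is $\vp(x,y_1,\ldots,y_{r-1})=0$. Thus $\vp$ is an identity of $\bJ'$.

It remains to evaluate $\vp$ at $x=\diag(1,\ldots,r)$ and
$y_i=E_{i,i+1}$. For $r\ge2$ and any polynomial $h$ we have
$E_{1r}\circ h(x)=(h(1)+h(r))E_{1r}$, while $h(x)=h(1)E_{11}$ for $r=1$.
In both cases the value of $\vp$ is
$$
\sum_\mu\sum_{j=0}^k\mu^k\gamma_{kj}(\nu)\,P(\sg(\mu,j))\,E_{1r}
=r^k\gamma_{kk}(\nu)\,P(\sg)\,E_{1r},
$$
where $\mu$ runs over the distinct elements of $\{1,r\}$.
It is nonzero by~(\ref{eq:3}) and~(\ref{eq:8}).
\qed

\section{Solvability}\label{s:6}

For a Jordan nil algebra $J$ of index $n$, put $I_0(J)=J$ and
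$I_{i+1}(J)=I(I_i(J))$. At every step we take the span of the $(n-1)$th
powers, with the same $n$.

\begin{lemma}\label{l:7}
There is an absolute constant $N\ge3$ with the following property.
Let $n>N$, and let $J$ be a Jordan nil algebra of index $n$ over an
algebraically closed field of characteristic $0$ or $p>n$.
Then $I_6(J)$ satisfies the identity $x^N=0$.
\end{lemma}
\pf
Otherwise there is a counterexample $J_N$ for each $N\ge3$. These
algebras define a limit algebra $\bJ$. Let $\bJ_i$ be the ultraproduct of
the algebras $I_i(J_N)$. Each $\bJ_i$ is a limit algebra, and
$\bJ_{i+1}=\bJ_i'$. By Theorem~\ref{t:1}, $\bJ_1$ satisfies $C_6$. Five
applications of Theorem~\ref{t:2} show that $\bJ_6$ satisfies $C_1$.
So it satisfies $x^m=0$ for some $m$. The same identity then holds in
$I_6(J_N)$ for almost all $N$, and in particular for some $N\ge m$.
This contradicts the choice of $J_N$.
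\qed

\begin{teo}\label{t:3}
There are absolute constants $p_0$ and $C$ such that every Jordan nil
algebra of index $n$ over a field of characteristic $0$ or
$p>\max(n,p_0)$ is solvable of derived length at most $C\cdot6^n$.
\end{teo}
\pf
Let $N$ be given by Lemma~\ref{l:7}. By property~\ref{p:4}, the free
Jordan $\mathbb Q$-algebra of countable rank with the identity $x^N=0$ is
solvable. Let $C$ be its derived length. The multilinear identity
expressing $J^{(C)}=0$ is a finite rational linear combination of
consequences of the linearized defining identities. Choose $p_0\ge N$
larger than all primes dividing the denominators that occur. Then, in
characteristic $0$ or $p>p_0$, every Jordan algebra with $x^N=0$ has
derived length at most $C$.

We prove by induction on $n$ that the derived length of an algebra $J$ as
in the theorem is at most $\ell_n=C(6^n-1)/5$. We may assume the field
algebraically closed. For $n\le N$ the assertion has just been proved.
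Let $n>N$. By Lemma~\ref{l:1}, each $I_{i+1}(J)$ is an ideal of $I_i(J)$,
and the quotient is nil of index $n-1$. By Lemma~\ref{l:7}, the derived
length of $I_6(J)$ is at most $C$. Hence the derived length of $J$ is at
most $6\ell_{n-1}+C=\ell_n$.
\qed

\noindent{\bf Note.}
Together with the example in the Introduction, Theorem~\ref{t:3} gives an
exact criterion for every $n\ge p_0$ and every odd prime $p$: all Jordan
nil algebras of index $n$ in characteristic $p$ are solvable if and only
if $p>n$.

\end{document}
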